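\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\wt}{\widetilde}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\epf}{\quad$\Box$\medskip}

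\begin{document}
\title{\bf Discrete $\sigma$ forms and algebraic independence for
discontinuous linear statistics in the Laguerre Unitary Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a linear statistic of the Laguerre unitary ensemble with one jump, Basor
and Chen showed that the logarithmic derivative $H_n$ of the generating
function satisfies a continuous and a discrete $\sigma$ form of Painlev\'e V.
We give the discrete $\sigma$ form for $m$ jumps and prove that nothing
simpler holds. For all positions and sizes of the jumps, the least order of an
algebraic equation for $H_n$ is $2m$, and the sequences belonging to different
statistics are algebraically independent, even modulo errors smaller than
every power of $n$. The least order is also found for gap probabilities, apart
from countably many configurations when the Laguerre parameter is not an
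integer.
\end{abstract}

\section{Introduction}

The $n$ eigenvalues of the Laguerre unitary ensemble have the joint density
\begin{equation}
\frac{1}{n!\,D_n[w_0]}\prod_{j<k}(x_k-x_j)^2\prod_{l=1}^n w_0(x_l),
\qquad w_0(x)=x^{\al}\re^{-x},\quad x>0,
\end{equation}
where $\al>-1$ is fixed and $D_n[w]=\det(\int_0^\infty x^{i+j}w\,dx)_{i,j=0}^{n-1}$.
The generating function of the linear statistic $\sum_jg(x_j)$, that is, the
mean of $\exp(\lambda\sum_jg(x_j))$, equals
$\mathsf{G}_n=D_n[w_0f]/D_n[w_0]$ with $f=\re^{\lambda g}$.
We take a step function with $m\ge1$ jumps,
\begin{equation}\label{step}
f=\om_k\ \text{ on }(t_k,t_{k+1}),\qquad
0=t_0<t_1<\dots<t_{m+1}=\infty,\qquad \om_k\neq\om_{k-1},
\end{equation}
and study
\begin{equation}
H_n=H_n[f]:=\delta\ln\mathsf{G}_n,\qquad
\delta:=\sum_{k=1}^mt_k\frac{\partial}{\partial t_k}.
\end{equation}
The heights $\om_k$ of a linear statistic are positive. Gap probabilities
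arise when some of them vanish.

For $m=1$, Basor and Chen \cite{BC} used the ladder operators of \cite{CP} to
show that $H_n$ satisfies the $\sigma$ form of Painlev\'e V, found for gap
probabilities by Tracy and Widom \cite{TW}, and also a second order difference
equation in $n$, the discrete $\sigma$ form. See \cite{MC} for a Gaussian
analogue. A partial differential equation for two jumps was found in
\cite{BCZ}. The closest work to ours is that of Lyu, Chen and Xu \cite{LCX},
who obtained for every $m$ a partial differential equation for $H_n$, a
coupled Painlev\'e V system, and difference equations for $2m$ auxiliary
quantities. These papers construct equations. They do not decide whether there
are simpler ones, or relations which link different statistics. For
irreducibility results on discrete Painlev\'e equations of order two, see
\cite{CD} and the work of Nishioka cited there.

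By a {\em difference equation of order $d$} we mean a relation
$F(n,H_n,\dots,H_{n+d})=0$, valid for all $n\ge1$, with $F$ a non-zero complex
polynomial. By a {\em differential equation of order $d$} we mean such a
relation $F(n,\tau,H_n,\delta H_n,\dots,\delta^dH_n)=0$, valid for all $n\ge1$
and $\tau>0$, where the jumps are placed at $\tau t_k$, so that
$\delta=\tau\,d/d\tau$.

In this paper we find the discrete $\sigma$ form for $m$ jumps (Theorem
\ref{Tsigma}) and obtain scalar equations of both kinds of order $2m$ (Theorem
\ref{Tscalar}). Our main result, Theorem \ref{Tmain}, is the following
converse. {\em If $f_1,\dots,f_s$ are positive step functions with
$m_1,\dots,m_s$ jumps, no two of them proportional, then the sequences}
\begin{equation}
n,\qquad H_{n+j}[f_i]\quad(1\le i\le s,\ \ 0\le j<2m_i)
\end{equation}
{\em are algebraically independent, and no non-zero polynomial in them decays
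faster than every power of $n$.} No genericity is assumed. For $s=1$ this says
that the order $2m$ is optimal. In the setting of \cite{BC} it says that
solutions belonging to different positions or sizes of the jump are
independent. Vanishing heights are treated in Theorem \ref{Tgap}.

The idea is as follows. For large $n$ the difference equations become a product
of rotations, one for each jump, with an action $\nu_k$ and an angle $u_k$.
Hence the Zariski closure of a solution contains a complex torus orbit. If this
orbit is followed far enough, it returns with $\nu_k$ changed by an integer,
and these shifts fill the whole phase space. They are the shifts of the
Basor--Tracy form of the Fisher--Hartwig conjecture \cite{BT} and of the
Fourier series for Painlev\'e $\tau$-functions \cite{GIL}. Those works
suggested the argument, but their results are not used. The study of invariant
ideals through leading terms is familiar from \cite{UW}.

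Section {\bf 2} derives the difference equations, and section {\bf 3} their
Christoffel transformations. Sections {\bf 4} and {\bf 5} contain the algebraic
argument, and section {\bf 6} the estimates needed to apply it to orthogonal
polynomials. The results are collected in section {\bf 7}.

\section{Ladder operators and the discrete $\sigma$ form}

We need the slightly larger class of weights
\begin{equation}\label{w}
w=w_0\,\Pi f,\qquad \Pi(x)=\prod_{k=1}^m(x-t_k)^{\ga_k},\qquad
\ga\in\{0,1\}^m,
\end{equation}
with real heights. Put $\ga_0=\al$, $\bar\ga=\sum_{k=0}^m\ga_k$ and
$\theta_k=(\om_k-\om_{k-1})w_0(t_k)$. Provided the Hankel determinants involved
are non-zero, there are monic orthogonal polynomials
$P_n=x^n+\mathsf{p}_1(n)x^{n-1}+\cdots$, with $h_n=\int P_n^2w$ and
$xP_n=P_{n+1}+\al_nP_n+\bt_nP_{n-1}$.

For a polynomial $\phi$ and $k\geq1$, let $L_k[\phi]=\theta_k\Pi(t_k)\phi(t_k)$
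if $\ga_k=0$, and $L_k[\phi]=\int\phi w/(x-t_k)$ if $\ga_k=1$. Define $L_0$ by
the first of the identities
\begin{equation}\label{L}
\sum_{k=0}^mL_k[\phi]=\int(\phi-\phi')w,\qquad
L_k[(x-t_k)\phi]=\ga_k\int\phi w .
\end{equation}
The second is clear for $k\geq 1$ and is an integration by parts for $k=0$. Set
$$
R_{n,k}=\frac{L_k[P_n^2]}{h_n},\quad
r_{n,k}=\frac{L_k[P_nP_{n-1}]}{h_{n-1}},\quad
H_{n,k}=-t_k\sum_{j<n}R_{j,k},\quad H_n=\sum_kH_{n,k}.
$$
If $\ga=0$ then $\partial_{t_k}\ln h_j=-R_{j,k}$, so that
$H_{n,k}=t_k\partial_{t_k}\ln\mathsf{G}_n$ and $H_n$ has its earlier meaning.
We abbreviate
$$
R_k=R_{n-1,k},\qquad r_k=r_{n,k},\qquad b_k=\bt_nR_{n,k},
$$
and write a superscript $+$ for the shift $n\to n+1$.

\begin{lemma}\label{Ldiff}
For $n\ge1$, with $k$ running from $0$ to $m$,
\begin{gather}
\sum R_k=1,\qquad\sum r_k=-n,\qquad r_k(r_k-\ga_k)=R_kb_k,\label{X}\\
R_k^+=b_k/\bt_n,\quad r_k^+=\ga_k-r_k+(t_k-\al_n)R_k^+,\quad
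b_k^+=\bt_nR_k+(t_k-\al_n)(r_k^+-r_k),\label{shift}\\
\al_n=2n+1+\bar\ga+\sum t_kR_k^+,\qquad
\bt_n=\sum b_k=n(n+\bar\ga)-H_n+\sum t_kr_k.\label{ab}
\end{gather}
\end{lemma}

\pf The sums in \eqref{X} come from \eqref{L} with $\phi=P_{n-1}^2$ and
$\phi=P_nP_{n-1}$. By \eqref{L} and orthogonality,
\begin{equation}\label{rank}
X_k:=\begin{pmatrix}b_k&r_k-\ga_k\\ r_k&R_k\end{pmatrix}
=\frac1{h_{n-1}}\begin{pmatrix}P_n(t_k)\\P_{n-1}(t_k)\end{pmatrix}
\bigl(L_k[P_n],\ L_k[P_{n-1}]\bigr),
\end{equation}
so $\det X_k=0$. Both $P_n(t_k)$ and $L_k[P_n]$ obey the three term recurrence
at $x=t_k$, which gives \eqref{shift}. Summing the equations for $r_k^+$ gives
$\al_n$; for $n=0$ take $\phi=x$ in \eqref{L}. Hence
$\mathsf{p}_1(n)=-\sum_{j<n}\al_j=H_n-n(n+\bar\ga)$. Finally
$\phi=xP_nP_{n-1}$ gives $\sum t_kr_k=\bt_n+\mathsf{p}_1(n)$.\epf

For the rest of this section let $\ga=0$ and $\om_k\ge0$. The coefficients of
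the ladder operator $P_n'=\bt_nA_nP_{n-1}-B_nP_n$ are
$A_n(z)=\sum R_{n,k}/(z-t_k)$ and $B_n(z)=\sum r_{n,k}/(z-t_k)$. They satisfy
$$
B_n^2+\Bigl(1-\frac{\al}{z}\Bigr)B_n+\sum_{j<n}A_j=\bt_nA_nA_{n-1};
\eqno(S_2')
$$
see \cite[Lemma 3 and Remark 2]{BC} and \cite[Section 2]{LCX}. This closes the
equations for the $m$ quantities $H_{n,k}$.

\begin{theorem}\label{Tsigma}
For $1\le k\le m$ we have
$$
t_kR_k=H_{n-1,k}-H_{n,k},\qquad t_kR_k^+=H_{n,k}-H_{n+1,k},\qquad r_k=a\varrho_k,
$$
where $\varrho_k$ is a real square root of $R_kR_k^+$ and $a$ is the positive
root of
$$
a^2-a\sum_{k\ge1}t_k\varrho_k=n(n+\al)-H_n.
$$
With $R_0,R_0^+,r_0$ given by the sums in \eqref{X}, the discrete $\sigma$ form
reads
\begin{equation}\label{sigma}
H_{n,k}=(t_k-\al)r_k+t_k\sum_{\substack{0\le l\le m\\ l\ne k}}
\frac{2r_kr_l-a^2(R_k^+R_l+R_kR_l^+)}{t_k-t_l},\qquad 1\le k\le m .
\end{equation}
The recurrence coefficients are $\al_n=2n+1+\al+H_n-H_{n+1}$ and $\bt_n=a^2$.
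\end{theorem}

\pf Put $a=\sqrt{\bt_n}$ and $\varrho_k=r_k/a$, and use Lemma \ref{Ldiff}. The
positive root is unique because $n(n+\al)-H_n=\sum_{j<n}\al_j>0$. Equation
\eqref{sigma} is the residue of $(S_2')$ at $t_k$.\epf

\noindent{\bf Remark 1.} For $m=1$, equation \eqref{sigma} becomes linear in
$r_1$ and gives (4.21) of \cite{BC}. Then $r_1^2=\bt_nR_1R_1^+$ is the discrete
$\sigma$ form (4.29) of that paper.
\medskip

The action of $\delta$ is found by rescaling $x$, which gives
$\delta[P_n(t_k)]=nP_n(t_k)+\bt_nP_{n-1}(t_k)$ and
$\delta\mathsf{p}_1(n)=\mathsf{p}_1(n)+\bt_n$. We thus recover the Riccati
equations of \cite{LCX} in the form
\begin{equation}\label{delta}
\delta R_k=e_kR_k-2r_k,\quad \delta r_k=\bt_nR_k-b_k,\quad
\delta b_k=2\bt_nr_k-e_kb_k,\quad \delta H_n=\sum t_lr_l,
\end{equation}
where $k\ge1$ and $e_k=t_k-2n-\al-\sum t_lR_l$. In particular each
$\delta^jH_n$ is a polynomial in $n$ and the $t_k,R_k,r_k,b_k$.

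\section{Phase space and Christoffel transformations}

Let $\cX^\ga$ be the variety of all complex $(n,R_k,r_k,b_k)$ satisfying
\eqref{X}. For fixed $n$ every component has dimension at least $2m$, while the
part where exactly $j$ of the $R_k$ vanish has dimension $2m-j$. So $\cX^\ga$
and its fibres over $n$ are irreducible, and $n,R_1,\dots,R_m,r_1,\dots,r_m$
are birational coordinates. Formulas \eqref{shift} and \eqref{ab} define
functions $\al_n,\bt_n,H_n$ on $\cX^\ga$, and a birational map which is regular
where $\bt_n\neq0$. We write $\E F=F^+$ for its action on functions. In terms
of $x_k=(r_k-\ga_k)/R_k$ and $y_k=r_k/R_k$, the system is
\begin{equation}\label{xy}
\begin{gathered}
\sum R_k=1,\qquad\sum R_ky_k=-n,\\
R_k(y_k-x_k)=\ga_k,\qquad R_k^+=\frac{R_kx_ky_k}{\bt_n},\qquad
y_k^+=t_k-\al_n-\frac{\bt_n}{y_k}.
\end{gathered}
\end{equation}
These equations determine $\al_n$ and $\bt_n$, and imply that $x_k$ obeys the
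same recurrence as $y_k$.

For $2\times2$ matrices put $T\cdot X=TXT^{\mathsf T}/\det T$. This action
preserves $X_{12}-X_{21}$. On $X_k=R_k(x_k,1)^{\mathsf T}(y_k,1)$ it applies
the M\"obius map $T$ to $x_k$ and $y_k$.

Now multiply $w$ by $x-t_j$, where $j=0$ or $\ga_j=0$, and mark the new
quantities by a tilde. With $\xi=P_n(t_j)/P_{n-1}(t_j)$, the
Christoffel--Darboux formula gives
$$
(x-t_j)\wt P_{n-1}=P_n-\xi P_{n-1},\qquad\wt h_{n-1}=-\xi h_{n-1},\qquad
\int\wt P_{n-1}w=\frac{h_{n-1}}{P_{n-1}(t_j)}.
$$
Also $\wt L_l[\phi]=L_l[(x-t_j)\phi]$ for $l\ne j$, and
$\wt L_j[\phi]=(\ga_j+1)\int\phi w$. By \eqref{rank}, $\xi=x_j$ when
$R_j\neq0$, and for $l\ne j$
\begin{equation}\label{C}
\wt X_l=\begin{pmatrix}\wt y_j+t_l-t_j&-\bt_n\\1&-\xi\end{pmatrix}\cdot X_l,
\qquad \wt y_j=\frac{\bt_n}{\xi},\qquad\wt R_j=1-\sum_{l\ne j}\wt R_l .
\end{equation}
Written out, with the same formula for $\wt x_l$ as for $\wt y_l$, this is
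$$
\wt R_l=R_l\frac{(x_l-\xi)(y_l-\xi)}{\xi(t_j-t_l)},\qquad
\wt y_l=\wt y_j+\frac{(t_l-t_j)y_l}{y_l-\xi}=y_l\frac{(y_l-\xi)^+}{y_l-\xi}.
$$
These are Schlesinger transformations \cite{JM}. We check their properties on
the whole phase space.

\begin{lemma}\label{LC}
For $j\ge1$ and $\ga_j=0$, formulas \eqref{C} with $\xi=x_j$ define a
birational map $\cX^\ga\to\cX^{\wt\ga}$ which commutes with $\E$. The maps
belonging to different $j$ commute.
\end{lemma}

\pf Put $\wt\bt_n=\bt_n\xi^+/\xi$ and $\wt\al_n=t_j-\xi^+-\wt y_j^+$.
Substitution gives the second line of \eqref{xy} for the new variables, except
for the equation for $\wt R_j^+$. Further,
\begin{align*}
\sum\wt R_l(\wt y_l-\wt y_j)&=-\xi^{-1}\sum R_l(x_l-\xi)y_l=-\wt y_j-n,\\
\sum\wt R_l(\wt x_l-\wt y_j)(\wt y_l-\wt y_j)
&=\wt y_j\sum(t_j-t_l)R_l^+=\wt y_j(t_j-\al_n+2n+1+\bar\ga).
\end{align*}
The first identity gives $\sum\wt R_l\wt y_l=-n$. The second then gives
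$\sum\wt R_l\wt x_l\wt y_l=\wt\bt_n$, so the missing equation follows by
summation. Comparing $\wt\al_n$ with \eqref{ab}, we get
\begin{equation}\label{inv}
\xi=t_j-2n-\bar\ga-\wt y_j-\sum t_l\wt R_l ,
\end{equation}
after which \eqref{C} can be inverted.

Apply the transformation at $t_j$ and then at $t_i$, and put
$\mu=(t_i-t_j)/(x_i-x_j)$. For $l\ne i,j$, the final values of $R_l,x_l,y_l$
depend on $i,j$ through $(t_l-t_i)(t_l-t_j)$, the expressions
$$
x_j\wt x_i=\bt_n+\mu x_ix_j,\qquad
(y_l-x_j)(\wt y_l-\wt x_i)=(t_l-t_j-\mu x_i)y_l+\mu x_ix_j,
$$
the same with $x_l$ for $y_l$, and their shifts. All of these are symmetric in
$i,j$. Since $\mu^+/\mu=x_ix_j/(\bt_n+\mu x_ix_j)$, the final $y_i$ and $y_j$
are $\bt_nx_j^+/(\bt_n+\mu x_ix_j)$ and $\bt_nx_i^+/(\bt_n+\mu x_ix_j)$,
whichever transformation is applied first. They are distinct, so the first line
of \eqref{xy} determines the final $R_i,R_j$.\epf

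\section{The difference equations for large $n$}

From now on we consider $s$ step functions at once. Let $I$ be the disjoint
union of their sets of jumps; different $k\in I$ may have the same position
$t_k$. In this section each formula refers to one weight, and sums run over the
indices of that weight.

Let $\F$ be the field of convergent Laurent series in $\ep=n^{-1/2}$, on which
$\E$ acts by $\ep^+=\vartheta\ep$, $\vartheta=(1+\ep^2)^{-1/2}$. Let $\K$ be
the field obtained by adjoining to $\F$ the coordinates of the $s$ phase spaces
as independent variables. By Lemma \ref{LC} we may regard $(\K,\E)$ as the same
for all $\ga\in\{0,1\}^I$. Put
$$
x_k=-n(1+\ep p_k),\quad y_k=-n(1+\ep q_k),\quad R_k=\ep\rho_k,\quad
Z_k=\rho_k\begin{pmatrix}p_k\\1\end{pmatrix}(q_k,\,1).
$$
The entries of $Z_k$ are linear in those of $X_k$. With
$U=\sum_{k\ge0}R_kp_kq_k$ and $V_k=\sum t_lR_l^+-t_k-U$, the system \eqref{xy}
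becomes, exactly,
\begin{gather}
\sum_{k\ge0}R_kq_k=0,\qquad\rho_k(p_k-q_k)=\ga_k,\qquad
\bt_n=n(n+\bar\ga+U),\label{pq}\\
Z_k^+=T_k\cdot Z_k,\qquad
T_k=\begin{pmatrix}\vartheta(\ep^4\bt_n+\ep^2V_k)&\vartheta\ep V_k\\
\ep&1\end{pmatrix},\qquad\det T_k=\vartheta\ep^4\bt_n.\label{T}
\end{gather}

A {\em chart} is a choice of $\ga$ and of signs $\eta_k$, $k\in I$. In a chart
we put
$$
\ka_k=\ri\eta_k\sqrt{t_k},\qquad
c_k=-\sum_{l\ge1}\frac{\ka_l^2R_l}{\ka_k+\ka_l},\qquad
Q_k=\begin{pmatrix}1&-\ka_k-c_k\\1&\ka_k-c_k\end{pmatrix},
$$
and define $\nu_k,u_k$ by
\begin{equation}\label{W}
W_k:=Q_k\cdot Z_k=\begin{pmatrix}(\nu_k-\ga_k)u_k&\nu_k\\
\nu_k-\ga_k&\nu_k/u_k\end{pmatrix}.
\end{equation}
Writing $\check p=p-\ka-c$, $\check q=q-\ka-c$ and dropping the index, we find
\begin{equation}\label{rho}
\rho=\frac{(1-u)(\nu-(\nu-\ga)u)}{2\ka u},\quad
\rho\check q=\rho\check p-\ga=(\nu-\ga)(1-u),\quad
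\rho\check p\check q=2\ka(\nu-\ga)u.
\end{equation}
So the $\nu_k,u_k$ are independent generators of $\K$ over $\F$.

Fix $d\in[0,\frac12]^I$. For $0\ne F\in\F[\nu^{\pm1},u^{\pm1}]$, replace $u_k$
by $\ep^{d_k}u_k$. Let $v(F)$ be the lowest exponent of $\ep$ which occurs, and
let the {\em initial form} $\ini F\in\C[\nu^{\pm1},u^{\pm1}]$ be its
coefficient. Both notions extend to $\K$ by taking quotients. Call a constant
times a product of integer powers of the $u_k$ and the $\nu_k-j$, $j\in\Z$,
{\em elementary}. Let $\cA$ be the ring of quotients $F/F'$ of Laurent
polynomials with $\ini F'$ elementary. An element of $\cA$ with elementary
initial form is a unit. In this section $O(\ep^c)$ denotes an element of $\cA$
with $v\ge c$.

By \eqref{rho} and \eqref{pq} we have, for $k\ge1$,
\begin{equation}\label{est}
\begin{gathered}
R_k,\ c_k=O(\ep^{1/2}),\qquad R_kp_k,\ R_kq_k=\ka_kR_k+O(\ep),\qquad
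R_kp_kq_k=\ka_k^2R_k+O(\ep),\\
p_0,\ q_0=-\sum_{l\ge1}\ka_lR_l+O(\ep),\qquad
U=\sum_{l\ge1}\ka_l^2R_l+O(\ep).
\end{gathered}
\end{equation}
We shall use the following consequence of \eqref{W} several times.
\begin{quote}
$(*)$ Let $T=\operatorname{diag}(\tau_1,\tau_2)+O(\ep^c)$ and
$T_{12}=O(\ep^{c+d_k})$, where $c>0$ and $\tau_1,\tau_2$ are units with $v=0$.
Then $T\cdot W_k$ has coordinates $\nu_k(1+O(\ep^c))$ and
$(\tau_1/\tau_2)u_k(1+O(\ep^c))$.
\end{quote}

\begin{lemma}\label{Lrot}
We have $\nu_k^+=\nu_k(1+O(\ep^{3/2}))$ and
$u_k^+=u_k(1-2\ka_k\ep+O(\ep^{3/2}))$. Hence $\E\cA\subset\cA$. If
$\cD=-2\sum_{k\in I}\ka_ku_k\partial_{u_k}$, $F\in\cA$ and $\cD\ini F\ne0$,
then for $N\geq1$ the element $\E^NF-F$ has valuation $v(F)+1$ and initial form
$N\cD\ini F$.
\end{lemma}

\pf By \eqref{est}, $R_k^+=R_k+2\ep\ka_kR_k+O(\ep^2)$ and
$V_k=\ka_k^2-2\sum\ka_l^2R_l+O(\ep)$. The matrix $T=Q_k^+T_kQ_k^{-1}$ takes
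$W_k$ to $W_k^+$ and equals
$\operatorname{diag}(1-\ep\ka_k,1+\ep\ka_k)+O(\ep^{3/2})$. Up to $O(\ep^2)$,
$$
2\ka_kT_{12}=\ep(V_k-\ka_k^2-2\ka_kc_k)-(c_k^+-c_k)
=\ep\sum_l\ka_l^2R_l\Bigl(-2+\frac{2\ka_k+2\ka_l}{\ka_k+\ka_l}\Bigr)=0 .
$$
Apply $(*)$ with $c=3/2$. The remaining claims follow term by term for Laurent
polynomials, and then for quotients.\epf

The next lemma joins the charts along the faces of the cube $[0,\frac12]^I$.

\begin{lemma}\label{Lface}
For the indicated $d$, the following changes of chart leave $v$ and $\cA$
unchanged. The initial forms of the new coordinates are as shown, and those not
shown are unchanged.

{\rm(a)} $d_j=0$, and $\eta_j$ is reversed:
$\nu_j\to\ga_j-\nu_j$, $u_j\to1/u_j$.

{\rm(b)} $d_j=\frac12$, $\eta_j$ is reversed, and $\ga_j$ is raised from $0$ to
$1$:
$$
\nu_j\to1-\nu_j,\qquad u_j\to\frac{1-\nu_j}{8\ka_ju_j},\qquad
u_l\to\frac{\ka_j+\ka_l}{\ka_j-\ka_l}\,u_l ,
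$$
where $l$ runs over the other jumps of the same weight.
\end{lemma}

\pf We show that the new coordinates lie in $\cA$, with the same valuations as
the old ones and the stated initial forms. The stated substitutions are
invertible and preserve elementary functions. So this will show that $v$ is
unchanged and that the new ring $\wt\cA$ lies in $\cA$.

(a) Here $R_j=O(\ep)$, so for $l\ne j$ the matrix $Q_l$ changes by $O(\ep)$.
The rows of $Q_j$ are exchanged, up to $O(\ep^{1/2})$. Apply $(*)$ with
$c=1/2$. By symmetry $\cA\subset\wt\cA$.

(b) Here $\check p_j=2\ka_ju_j/(1-u_j)$ and $R_j$ are units of valuation
$\frac12$, and $p_j=\ka_j+c_j+\check p_j$. Formulas \eqref{C} become
$\wt q_j=-p_j+O(\ep)$ and $\wt Z_l=\Phi_l\cdot Z_l$ for $l\ne j$, with
$$
\Phi_l=\begin{pmatrix}\wt q_j-\ep(t_l-t_j)&-\wt q_jp_j-(t_l-t_j)\\
1&-p_j\end{pmatrix},\qquad\det\Phi_l=(t_l-t_j)(1+\ep p_j).
$$
Let $\equiv$ denote equality up to $O(\ep)$. By \eqref{est}, for $l\neq0,j$,
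$$
\wt R_l\equiv\frac{\ka_j-\ka_l}{\ka_j+\ka_l}R_l,\qquad
\wt R_0\equiv\frac{R_0(p_j-q_0)^2}{\ka_j^2}
\equiv1+\frac{2\check p_j}{\ka_j}-\sum_{i\ge1}\frac{\ka_j-\ka_i}{\ka_j+\ka_i}R_i .
$$
Hence $\wt R_j\equiv-2\check p_j/\ka_j$, and for every $l\ge1$
\begin{equation}\label{ct}
\wt c_l\equiv\frac{2\ka_j\check p_j}{\wt\ka_l-\ka_j}
+\sum_{i\ne0,j}\frac{\ka_i^2(\ka_i-\ka_j)R_i}{(\ka_j+\ka_i)(\wt\ka_l+\ka_i)} .
\end{equation}
For $l\neq0,j$ the matrix $T=\wt Q_l\Phi_lQ_l^{-1}$ equals
$\operatorname{diag}(-\ka_l-\ka_j,\ka_l-\ka_j)+O(\ep^{1/2})$, and
$$
2\ka_lT_{12}\equiv2\ka_j(c_j+\check p_j)-(\ka_l+\ka_j)c_l-(\ka_l-\ka_j)\wt c_l
\equiv0
$$
by \eqref{ct} and the identity
$$
\frac{\ka_l+\ka_j}{\ka_l+\ka_i}-\frac{2\ka_j}{\ka_j+\ka_i}
=\frac{(\ka_l-\ka_j)(\ka_i-\ka_j)}{(\ka_l+\ka_i)(\ka_j+\ka_i)} .
$$
So $(*)$ gives $\wt\nu_l$ and $\wt u_l$. For $l=j$, \eqref{ct} reads
$\wt c_j\equiv-\check p_j-c_j-\ka_jR_j/2$, whence
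$\wt q_j-\wt\ka_j-\wt c_j\equiv\ka_jR_j/2$. Up to factors $1+O(\ep^{1/2})$, the
second row of $\wt W_j$ is therefore
$$
\bigl(\wt\rho_j\ka_jR_j/2,\ -2\ka_j\wt\rho_j\bigr),\quad\text{that is,}\quad
\bigl(-\nu_j,\ 8\ka_ju_j/\ep\bigr).
$$
This row is $(\wt\nu_j-1,\wt\nu_j/\wt u_j)$, which gives the stated formulas.

Conversely, $\wt q_j\in\wt\cA$ by \eqref{rho}, and so $p_j\in\wt\cA$ by
\eqref{inv}. Thus $\Phi_l$ is invertible over $\wt\cA$. Hence $Z_l$
$(l\ne j)$, then $R_j$ and $Z_j$, and then all $W_k$ have entries in $\wt\cA$.
The initial forms of $\nu_k$ and $\nu_k/u_k$ are elementary in the new chart,
so these are units of $\wt\cA$. It follows that $\cA\subset\wt\cA$.\epf

\begin{lemma}\label{Lobs}
On $\cX^0$, each of the four families $\E^jH_n$, $\delta^jH_n$, $\E^j\al_n$,
$\E^j\bt_n$ $(0\le j<2m)$ is algebraically independent over $\C(n)$.
\end{lemma}

\pf Take $d=0$, and put $A=\sum\ka_k\nu_k$ and
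$B=\frac12\sum\ka_k\nu_k(u_k+u_k^{-1})$. By \eqref{rho}, $\sum t_k\rho_k$ and
$U/\ep$ have initial forms $A-B$ and $A+B$. By \eqref{ab}, \eqref{delta} and
\eqref{pq}, the initial forms of
$$
H_n,\qquad H_n-H_n^+=\al_n-2n-1-\al,\qquad-\delta H_n,\qquad\bt_n-n(n+\al)
$$
are therefore $-2A$, $A-B$, $A-B$ and $A+B$. By Lemma \ref{Lrot}, $\E-1$ acts
on the last three as $\cD$. So does $\delta$: by \eqref{delta},
$\ep\delta p_k=-p_k^2-t_k$, $\ep\delta\rho_k=2\rho_kp_k$ and $\ep\delta t_k=0$
up to $\ep$ times polynomials in $\ep,t,\rho,p,1/R_0$, and this is $\cD$ in the
variables $\rho,p$.

It suffices to prove independence of the initial forms. In each case they span
the same space as $2m-1$ consecutive $\cD^jB$ together with one function
$A+cB$. The numbers $\pm\ka_k$ are distinct and non-zero, so these $\cD^jB$ are
independent linear forms in the $2m$ variables $\nu_ku_k$, $\nu_k/u_k$. Let
$(a_k,a_k')$ span their common kernel. The derivative of $A+cB$ in this
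direction is a constant plus $\frac12\sum\ka_k(a_k/u_k+a_k'u_k)$, which is not
identically zero.\epf

\begin{theorem}\label{Tscalar}
For all heights $\om_k\ge0$, $H_n$ satisfies a difference equation and a
differential equation of order $2m$. They are given by irreducible polynomials
which depend only on $\al,t_1,\dots,t_m$.
\end{theorem}

\pf The $2m+2$ functions $n,H_n,\dots,\E^{2m}H_n$ on the irreducible variety
$\cX^0$ of dimension $2m+1$ satisfy an irreducible relation, unique up to a
constant by Lemma \ref{Lobs}. They are regular at the points given by the
weight, because $\bt_n>0$ for all $n\geq1$. The same argument applies to the
$\delta^jH_n$, with $\tau$ as a further variable.\epf

\section{Invariant varieties}

Put $\hat\nu_k=\eta_k\nu_k$ and $\hat u_k=u_k^{\eta_k}$, and let
$\mathcal G=(\C\setminus\Z)^I\times(\C^*)^I$ be the space of these coordinates.
For each $j$, the choices $(\ga_j,\eta_j)=(0,+),(1,-),(1,+),(0,-)$ give four
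copies of the interval $0\le d_j\le\frac12$. Orient them so that $\eta_jd_j$
increases, and join them in this order into a circle. The cubes of all charts
then form a torus $(\mathbb R/2\Z)^I$. By Lemma \ref{Lface}, the four junctions
send $(\hat\nu_j,\hat u_j)$ respectively to
$$
\Bigl(\hat\nu_j-1,\frac{8\ri\sqrt{t_j}\,\hat u_j}{1-\hat\nu_j}\Bigr),\quad
(\hat\nu_j+1,\hat u_j),\quad
\Bigl(\hat\nu_j-1,\frac{-8\ri\sqrt{t_j}\,\hat u_j}{\hat\nu_j}\Bigr),\quad
(\hat\nu_j,\hat u_j).
$$
The first and third also multiply $\hat u_l$ by
$\chi_{jl}=(\sqrt{t_j}+\sqrt{t_l})/(\sqrt{t_j}-\sqrt{t_l})$, for the other
jumps $l$ of the same weight. The maps for different $j$ commute. One turn
round the $j$th circle acts on $\mathcal G$ by
\begin{equation}\label{M}
M_j:\quad\hat\nu_j\to\hat\nu_j-1,\qquad
\hat u_j\to\frac{-64\,t_j\,\hat u_j}{(\hat\nu_j+i_j)(\hat\nu_j+i_j')},\qquad
\hat u_l\to\chi_{jl}^2\hat u_l,
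\end{equation}
where the integers $i_j,i_j'$ depend on the starting chart. For $a\in\Z^I$ put
$M^a=\prod M_j^{a_j}$.

\begin{lemma}\label{Lgamma}
Fix $a\in\Z^I$ and $(\hat\nu,\hat u)\in\mathcal G$, and write
$M^{ra}(\hat\nu,\hat u)=(\hat\nu-ra,\psi(r)\hat u)$ for $r\in\Z$. Let $\Lambda$
be the group of $\ell\in\Z^I$ for which $\psi^\ell=\prod\psi_k^{\ell_k}$ is a
rational function of $r$. If $F\in\C[\hat\nu,\hat u^{\pm1}]$ vanishes at all
these points, then $F(\hat\nu-za,\zeta\hat u)=0$ whenever $z\in\C$ and
$\zeta\in(\C^*)^I$ satisfy $\zeta^\ell=\psi^\ell(z)$ for all $\ell\in\Lambda$.
Such a $\zeta$ exists for all but finitely many $z$.
\end{lemma}

\pf Each $\psi^\ell(r+1)/\psi^\ell(r)$ is a rational function with no zero or
pole on $\Z$. Sequences $\psi^\ell$ from different cosets of $\Lambda$ are
linearly independent over $\C(r)$. Indeed, a shortest relation must be
proportional to its shift, and this makes the quotient of two of its terms
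constant. Thus, if $F=\sum F_\ell(\hat\nu)\hat u^\ell$, then for each $\ell_0$
the rational function
$\sum_{\ell\in\Lambda}F_{\ell_0+\ell}(\hat\nu-ra)\hat u^\ell\psi^\ell(r)$ is
zero. Put $r=z$. For all but finitely many $z$, the map
$\ell\mapsto\psi^\ell(z)$ is a character of $\Lambda$, and it extends to
$\Z^I$.\epf

Let $\cO$ be a local ring with $\F\subset\cO\subset\K$ whose maximal ideal
$\fm$ satisfies $\E^N\fm\subset\fm$ for some $N\ge1$. For each chart and each
$d$ define $Y\subset\mathcal G$ as follows. If all $\nu_k^{\pm1},u_k^{\pm1}$
lie in $\cO$, let $Y$ be the zero set of the initial forms of the ideal
$\mathfrak a=\fm\cap\F[\nu^{\pm1},u^{\pm1}]$. Otherwise let $Y$ be empty.

If $Y$ is not empty, no element of $\mathfrak a$ has an elementary initial
form. Then $\cA\subset\cO$, and $Y$ is the zero set of the initial forms of
$\fm\cap\cA$. By Lemma \ref{Lface}, the junction maps therefore identify the
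sets $Y$ on the two sides of a face.

\begin{theorem}\label{Tinv}
Suppose that some $Y$ contains a point $y^*$ at which

{\rm(i)} $\hat\nu_k-\hat\nu_l$ is zero or non-real whenever $t_k=t_l$;

{\rm(ii)} no two of the $s$ weights have the same set of pairs
$(t_k,\hat\nu_k)$.

\noindent Then $\fm=0$.
\end{theorem}

\pf {\em Step 1.} Delete from every $Y$ the points at which
$\hat\nu_k-\hat\nu_l\in\Q\setminus\Z$ for some $k,l$ with $t_k=t_l$. Each
remaining point defines a partition of $I$, in which $k\sim l$ means that
$t_k=t_l$ and $\hat\nu_k-\hat\nu_l\in\Z$. Among the partitions which occur, for
any chart and any $d$, and which refine that of $y^*$, choose one, $\mathcal P$,
with the most blocks. Delete also the points at which $k\sim l$ for some $k,l$
in different blocks of $\mathcal P$, and call what is left $Y^\circ$.

Some $Y^\circ$ is non-empty, and every point of every $Y^\circ$ has partition
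$\mathcal P$. We have deleted countably many hyperplanes in $\hat\nu$, and the
junction maps respect them.

{\em Step 2.} Call $a\in\Z^I$ a {\em symmetry} if every $Y^\circ$ is invariant
under $\hat u_k\to z^{a_k}\hat u_k$ for all $z\in\C^*$. We claim that then
$M^aY^\circ=Y^\circ$.

For an ideal $\mathfrak a$ of Laurent polynomials over a valued field, the
initial ideals satisfy
$\ini_{d+\lambda d'}\mathfrak a=\ini_{d'}(\ini_d\mathfrak a)$ for all
sufficiently small $\lambda>0$ (\cite[Corollary 2.4.10]{MS}, after
homogenizing as in \cite[Section 2.6]{MS}). Here the $\nu_k$ have weight zero.
Let $\mathfrak b$ be the ideal of the Zariski closure of $Y^\circ$. The other
components of the zero set of $\ini_d\mathfrak a$ lie in finitely many of the
excluded hyperplanes, say in $\varphi(\nu)=0$. So
$(\varphi\mathfrak b)^j\subset\ini_d\mathfrak a\subset\mathfrak b$ for some
$j$. The two outer ideals are homogeneous for $d'=\pm(\eta_ka_k)$, so the same
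inclusions hold for $\ini_{d'}(\ini_d\mathfrak a)$. Hence, in each closed cube,
$Y^\circ$ is locally constant, and so constant, along lines of direction $a$.
Following such a line on the torus through the displacement $2a$ proves the
claim.

{\em Step 3.} By Lemma \ref{Lrot}, if $F\in\mathfrak a$ then all $\cD^j\ini F$
vanish on $Y$. Since $\cD=-2\ri\sum\sqrt{t_k}\,\hat u_k\partial_{\hat u_k}$,
every $a\in\Z^I$ which obeys all the integer linear relations among the
$\sqrt{t_k}$ is a symmetry. By rational approximation there is such an $a$ with
all $a_k>0$, and with $a_k=a_l$ exactly when $t_k=t_l$.

Apply Lemma \ref{Lgamma} to this $a$ and any point of any $Y^\circ$. By
\eqref{M}, $\psi_k(r+1)/\psi_k(r)$ has no zeros, and its poles, taken modulo
$\Z$, cover twice the set $\Delta_k=(\hat\nu_k+\Z)/a_k\subset\C/\Z$. This set
depends only on the block of $k$. If $\ell\in\Lambda$, then
$\sum\ell_k\Delta_k=0$ as a divisor on $\C/\Z$. Restrict this to one coset of
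$\Q/\Z$. By Step 1 the blocks which contribute have different $a_k$. Suppose
that $\ell$ has non-zero sum over some of them, and let $a_*$ be the least
$a_k$ among these. The sum of $\re^{2\pi\ri a_*r}$ over $\Delta_k$ vanishes if
$a_k>a_*$, and does not if $a_k=a_*$. This is a contradiction.

So every $\ell\in\Lambda$ sums to zero over every block. Lemma \ref{Lgamma}
with $z=0$ now shows that the indicator $1_C$ of each block $C$ is a symmetry.

{\em Step 4.} Fix a block $C$. Its elements belong to different weights. Define
$\varsigma\in\mathbb R^I$ by $\varsigma_k=\ln(64t_k)$ for $k\in C$,
$\varsigma_k=\ln\chi_{jk}^2>0$ if $k\notin C$ belongs to the same weight as
some $j\in C$, and $\varsigma_k=0$ otherwise. Apply Lemma \ref{Lgamma} with
$a=1_C$. For $\ell\in\Lambda$ we have $\psi^\ell(r+1)/\psi^\ell(r)\to1$, and so
$\sum\ell_k\varsigma_k=0$ by \eqref{M}. Thus every $a'\in\Z^I$ which obeys all
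the integer linear relations among the $\varsigma_k$ is a symmetry.

Suppose that $\varsigma_k\ne\varsigma_l$ for some $k,l$ in one block. Choose
such an $a'$ with $a_k'\ne a_l'$, and a point $(\hat\nu,\hat u)$ of some
$Y^\circ$. By Step 2 and Lemma \ref{Lgamma}, $Y^\circ$ has a point above
$\hat\nu-za'$ for all but countably many $z$. For general $z$ this point has
$k\not\sim l$, contrary to Step 1. So $\varsigma$ is constant on each block.

{\em Step 5.} Suppose that $k\ne l$ lie in one block. By Step 4, applied to
each other block $C$, the weights to which $k$ and $l$ belong meet the same
blocks. Since $\mathcal P$ refines the partition of $y^*$, this contradicts (i)
and (ii). So all blocks are single points, and by Step 3 every $a\in\Z^I$ is a
symmetry. A non-empty $Y^\circ$ then contains a set
$(\hat\nu+\Z^I)\times(\C^*)^I$, which is Zariski dense. Hence $\mathfrak a=0$,
so $\cO=\K$ and $\fm=0$.\epf

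\section{Estimates for the auxiliary quantities}

We now produce the point $y^*$. Call a weight \eqref{w} {\em admissible} if
$w/(w_0|\Pi|)$ lies between two positive constants. In this section $O$ has its
usual meaning, $c$ and $C$ are positive constants, and all $\eta_k=+1$. Let
$$
K_n(x)=\sum_{j<n}\frac{P_j(x)^2}{h_j}
=\sup_{\deg\phi<n}\frac{\phi(x)^2}{\int\phi^2w}.
$$
By Fej\'er's formula \cite[Theorem 8.22.1]{Sz}, the orthonormal Laguerre
functions are
\begin{equation}\label{fejer}
\pm\pi^{-1/2}(jx)^{-1/4}
\bigl[\cos(2\sqrt{jx}-\al\pi/2-\pi/4)+O(j^{-1/2})\bigr],
\end{equation}
uniformly on compact subsets of $(0,\infty)$. So $K_n\asymp\sqrt n$ on such
sets for each weight $x^\al\re^{-cx}$.

\begin{lemma}\label{Lsum}
For an admissible weight and $k\ge1$ we have
$\sum_{j<n}|R_{j,k}|/\sqrt{j+1}=O(\ln n)$. If $\ga_k=0$, then
$\sum_{j<n}|R_{j,k}|\asymp\sqrt n$. Moreover $\bt_n\sim n^2$, and
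$R_k,r_k,b_k$ grow at most polynomially.
\end{lemma}

\pf If $\ga_k=0$, then $\sum_{j<n}|R_{j,k}|=|\theta_k\Pi(t_k)|K_n(t_k)$. The
bounds $cx^\al\re^{-2x}\Pi^2\le w\le Cx^\al\re^{-x/2}$ give
$K_n(t_k)\asymp\sqrt n$, and partial summation gives the first claim.

Let $\ga_k=1$ and $\deg\phi<n$. For small $c$, the points within $c\ep$ of the
zeros of $\Pi$ carry at most half of $\int\phi^2w_0$. Hence
$\int\phi^2w_0\le C\sqrt n\int\phi^2w$, and $\phi^2\le Cn\int\phi^2w$ near
$t_k$. Split the integral $L_k[\phi]$ at $|x-t_k|=\ep$, and use this bound
inside and the Cauchy--Schwarz inequality outside. This gives
$L_k[\phi]^2\le C\ln n\int\phi^2w$. So $K_n(t_k)=O(n)$ and
$\sum_{j<n}L_k[P_j]^2/h_j=O(\ln n)$. Since $R_{j,k}=P_j(t_k)L_k[P_j]/h_j$, the
first claim follows from the Cauchy--Schwarz inequality and partial summation.

Thus $R_{n,k}$ and $H_n$ are $O(\sqrt n\ln n)$. By \eqref{X},
$|r_k|\le1+|\bt_nR_kR_k^+|^{1/2}$, and \eqref{ab} gives the rest.\epf

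\begin{lemma}\label{Llimit}
For $s$ admissible weights, there is a sequence of $n$ along which all $Z_k$,
$k\in I$, converge, and $(\nu,u)$ tends to a point $(\nu^*,u^*)\in\mathcal G$.
\end{lemma}

\pf Put $S_n=\sum_{k\in I}(|R_{n-1,k}|+|R_{n,k}|)$. By Lemma \ref{Lsum} and
partial summation, $\sum_{n\le N}S_n\le C\sqrt N$ for infinitely many $N$. Take
such an $N$. Fix $c_0>0$, independent of $N$, so small that on the range
$c_0N\le n\le N$ we have $\sum|R_{n-1,k}|\ge c\sqrt N$ whenever $\ga_k=0$.

On this range $nU=\sum t_kr_k-H_n$ gives $U=O(S_n+\ep)$. So \eqref{T} reads
$$
T_k=1+\ep J_k+O(\ep^2+\ep S_n),\quad\det T_k=1+O(\ep^2+\ep^2S_n),\quad
J_k=\begin{pmatrix}0&-t_k\\1&0\end{pmatrix}.
$$
Use the Euclidean norm in which $\re^{\tau J_k}$ is a rotation. For $2\times2$
matrices $\|T^{-1}\|=\|T\|/|\det T|$. So one step changes $\ln\|Z_k\|$ by
$O(\ep^2+\ep S_n)$, and the values of $\|Z_k\|$ on the range agree up to a
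bounded factor. They are bounded below: by the choice of $c_0$ if $\ga_k=0$,
and because $(Z_k)_{12}-(Z_k)_{21}=1$ if $\ga_k=1$.

Divide the range into windows of length $[\sqrt N]$. On one of them
$\sum S_n=O(1)$, so the mean of $|\rho_k|=|(Z_k)_{22}|$ there is bounded. If
$Z$ is the first value of $Z_k$ on this window, the later ones are
$\re^{\tau J_k}\cdot Z+O(N^{-1/2}\|Z\|)$. Here $\tau$ runs in steps
$\asymp N^{-1/2}$ through an interval of length $\asymp1$. The mean of
$|(\re^{\tau J_k}\cdot Z)_{22}|$ over such an interval is at least
$c\|Z+Z^{\mathsf T}\|$. Since $Z-Z^{\mathsf T}$ is fixed, $Z$ is bounded.

So along a subsequence of the $N$, each $Z_k$ tends to a real matrix $Z$ of
rank one, and $c_k\to0$. By \eqref{W},
\begin{equation}\label{nu}
\nu_k^*=\frac{\ga_k}2+\frac{Z_{11}+t_kZ_{22}}{2\ri\sqrt{t_k}} .
\end{equation}
If $\ga_k=0$ then $Z$ is symmetric of rank one, so the numerator is not zero.
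Thus $\nu_k^*\notin\Z$ in both cases, and \eqref{W} shows that $u_k$ has a
finite non-zero limit.\epf

The next lemma amounts to the asymptotics of the Christoffel function at a
jump. For weights of compact support see \cite{NT}.

\begin{lemma}\label{Lnu}
If $\ga=0$, then $2\pi\ri\,\nu_k^*=\ln(\om_k/\om_{k-1})$.
\end{lemma}

\pf We may take $\om_m=1$. Let $\mathsf{k}_n(x,y)$ be the correlation kernel of
the unperturbed ensemble, and $\mathcal N(t)$ the number of eigenvalues below
$t$. Summing \eqref{fejer} gives
$\ep\,\mathsf{k}_n(x,x+\ep y)\to\sin(y/\sqrt x)/(\pi y)$, locally uniformly. By
\cite[(7.6.8)]{Sz} the square of the $j$th Laguerre function has mass
$O(\sqrt{x/j}+1/j)$ on $(0,x)$ for $x\le1$. So the mean of $\ep\mathcal N(t)$
tends to $2\sqrt t/\pi$. By Fatou's lemma, the variance
$\int_0^t\mathsf{k}_n(x,x)-\int_0^t\int_0^t\mathsf{k}_n^2$ is $o(\sqrt n)$.

The variable $\mathcal N(t)$ is distributed as a sum of independent Bernoulli
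variables \cite{HKPV}. So the logarithms of its centred exponential moments are
bounded by multiples of its variance. The inequalities of H\"older and Jensen
now give, with locally bounded convergence in $(t_1,\dots,t_m)$,
$$
\ep\ln\mathsf{G}_n\to-\frac2\pi\sum_k\sqrt{t_k}\,\ln\frac{\om_k}{\om_{k-1}}.
$$
Hence, in the sense of distributions,
\begin{equation}\label{Hk}
\ep H_{n,k}=-\ep t_k\theta_kK_n(t_k)\to
-\frac{\sqrt{t_k}}\pi\ln\frac{\om_k}{\om_{k-1}}.
\end{equation}
But $t_k^{\al+1}K_n(t_k)$ is the value $K_n(1)$ for the weight
$x^\al\re^{-t_kx}f(t_kx)$. It is therefore monotone in each of the coordinates
$t_k$ and $t_l/t_k$ $(l\ne k)$, in a direction independent of $n$. Comparing it
with its averages over small boxes on either side, we see that \eqref{Hk} holds
at every point.

In the variables of section 4, equation \eqref{sigma} reads
$$
H_{n,k}=t_kr_k+\al\rho_k(q_k-q_0)
-t_k\sum_{l\ne k}\frac{\rho_k\rho_l(q_k-q_l)^2}{t_k-t_l}.
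$$
Along the sequence of Lemma \ref{Llimit} we have $\ep r_k=-\rho_k+O(\ep)$,
$\ep\rho_0\to1$ and $q_0\to0$, and the terms with $l\ge1$ are bounded. So
$\ep H_{n,k}\to-(Z_{11}+t_kZ_{22})$. Compare \eqref{nu} and \eqref{Hk}.\epf

\section{Algebraic independence and the order of the $\sigma$ forms}

Let $\cS\subset\K$ be the $\F$-algebra generated by the $R_k,r_k,b_k$ and the
$1/\E^j\bt_n$, $j\ge0$, of all $s$ weights. It is stable under $\E$, and it is
Noetherian, being a localization of a finitely generated algebra. Given $s$
admissible weights, each $F\in\cS$ has a value $F(n)$ for large $n$, and
$(\E F)(n)=F(n+1)$.

\begin{lemma}\label{Ldense}
Suppose that $s=1$, or that $\ga=0$ and no two of the weights are proportional.
If $F\in\cS$ and $F(n)=O(n^{-N})$ for every $N$, then $F=0$.
\end{lemma}

\pf By Lemma \ref{Lsum} these $F$ form a proper radical ideal $\mathfrak j$,
and $\E^{-1}\mathfrak j=\mathfrak j$. Thus $\E$ is injective on
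$\cS/\mathfrak j$. So each of the finitely many minimal primes $\fp$ of
$\mathfrak j$ is the preimage of one of them, and $\E^{-1}$ permutes them.
Section 5 therefore applies to each $\cO=\cS_\fp$.

Take the chart of section 6 and $d=0$, so that $\cS\subset\cA$. Let
$y^*=(\nu^*,u^*)$. It satisfies (i) and (ii) of Theorem \ref{Tinv}: trivially
if $s=1$, and by Lemma \ref{Lnu} otherwise.

Suppose that $y^*\notin Y$ for some $\fp$. We claim that $\fp$ contains an
element whose initial form is non-zero at $y^*$. The entries of $W_k$ lie in
$\cS$, and so does $F_0=\prod\nu_k(\nu_k-\ga_k)$. If $F_0\in\fp$, take $F_0$.
Otherwise $\nu_k^{\pm1},u_k^{\pm1}\in\cO$, so some element of $\mathfrak a$ has
initial form non-zero at $y^*$, and we multiply it by a power of $F_0$.

If this happened for every $\fp$, the product of these elements would lie in
$\mathfrak j$. Yet along the sequence of Lemma \ref{Llimit} it is asymptotic to
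a non-zero multiple of a power of $\ep$. So $y^*\in Y$ for some $\fp$. Theorem
\ref{Tinv} gives $\fp=0$, and hence $\mathfrak j=0$.\epf

We can now state the main result.

\begin{theorem}\label{Tmain}
Let $\al>-1$. Let $f_1,\dots,f_s$ be positive step functions \eqref{step} with
$m_1,\dots,m_s$ jumps, no two of them proportional. If $F$ is a complex
polynomial and
$$
F\bigl(n,\ (H_{n+j}[f_i])_{1\le i\le s,\ 0\le j<2m_i}\bigr)=O(n^{-N})
\quad\text{for every }N,
$$
then $F=0$. The same holds with $\delta^jH_n$, $\al_{n+j}$ or $\bt_{n+j}$ in
place of $H_{n+j}$.

In particular, for every linear statistic with $m$ jumps, the least order of a
difference equation for $H_n$ and the least order of a differential equation
for $H_n$ are both $2m$. Every difference equation of order $2m$ is a multiple
of the one in Theorem \ref{Tscalar}.
\end{theorem}

\pf The left side is the value of an element of $\cS$. This element is zero by
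Lemma \ref{Ldense}, and Lemma \ref{Lobs}, applied to each weight, gives $F=0$.
A differential equation of order less than $2m$ is excluded by fixing a value
of $\tau$ at which its polynomial is non-zero. Finally, by Lemma \ref{Ldense}
every difference equation holds identically on $\cX^0$, which gives the last
claim.\epf

For gap probabilities the order can drop.

\begin{theorem}\label{Tgap}
Let the heights in \eqref{step} be non-negative.

{\rm(a)} If $\om_0=0$ and $\al$ is an integer, then $H_n$ satisfies a
difference equation and a differential equation of order less than $2m$.

{\rm(b)} In all other cases the least order of a differential equation is $2m$.
So is the least order of a difference equation, provided that $\al$ is an
integer or that some $t_k$ is transcendental over $\Q(\al)$.
\end{theorem}

\pf (a) For the weight $\re^{-x}f$ we have $L_0=0$. So for each $n$ its
matrices $X_1,\dots,X_m$ lie on a variety of dimension $2m-2$. Adjoin
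$\xi=P_n(0)/P_{n-1}(0)$, and apply \eqref{C} with $j=0$ a total of $\al$ times.
The only divisions are by the successive $\xi$ and $\wt R_0$, which are
non-zero by positivity. Hence the points $(n,R_k,r_k,b_k)$ of $w_0f$ lie on a
variety of dimension at most $2m$, and $n,H_n,\dots,H_{n+2m-1}$ are dependent.
The same holds for the $\delta^jH_n$, with $\tau$ as a further variable.

(b) By Lemma \ref{Lobs} it suffices to show that, under the proviso, the points
of $w_0f$ are Zariski dense in $\cX^0$. For a differential equation, fix $\tau$
so that its polynomial is non-zero and $\tau t_1$ is transcendental over
$\Q(\al)$. Suppose that the points lie on a proper subvariety. We shall move
the parameters until no height vanishes.

Use the parameters $z=(t_k,\theta_k,\mu_0)$, where $\mu_j=\int x^jw_0f$. By
\eqref{L}, $\mu_{j+1}=(j+1+\al)\mu_j+\sum\theta_kt_k^{j+1}$. So for each $\ga$
the Hankel determinant $D_n^\ga$ of \eqref{w} is a polynomial in $z$ over
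$\Q(\al)$. The $n$th point of $\cX^\ga$ is polynomial in $z$ and
$1/(D_{n-1}^\ga D_n^\ga)$. The heights are recovered from
\begin{equation}\label{heights}
\Gamma(\al+1)\,\om_k=\mu_0+\sum_{l=1}^m\theta_lE_l,\qquad
E_l=\frac1{w_0(t_l)}\int_{*}^{t_l}w_0,
\end{equation}
where the lower limit is $0$ for $l\le k$ and $\infty$ for $l>k$.

Each weight \eqref{w} is positive for some choice of real heights. So for
general heights all $D_n^\ga$ are non-zero, and the $n$th points of $\cX^0$ and
$\cX^\ga$ lie on the closed graph of the map of Lemma \ref{LC}. By continuity
this holds for our heights whenever $D_{n-1}^\ga D_n^\ga\ne0$. The part of the
graph above a proper subvariety has dimension at most $2m$. Hence there are
non-zero real polynomials $F^\ga$ and an exponent $N$ such that
\begin{equation}\label{closed}
(D_{n-1}^\ga D_n^\ga)^N\,
F^\ga(n,R_1^\ga,\dots,R_m^\ga,r_1^\ga,\dots,r_m^\ga)=0
\quad\text{for all }n\ge1\text{ and all }\ga .
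\end{equation}
For $N$ large these are polynomial equations over $\Q(\al)$ in $z$ and the
coefficients of the $F^\ga$. They define a real algebraic set $\mathcal Z$
through our point.

It is enough to find a nearby point of $\mathcal Z$ at which no height
vanishes. At such a point take $\ga_k=1$ exactly where $f$ changes sign. Then
$\pm w$ is admissible, and \eqref{closed} contradicts Lemma \ref{Ldense}.

Let $\al$ be an integer, so that $\om_0>0$. Points with algebraic coordinates
are dense in $\mathcal Z$, by the Tarski--Seidenberg principle \cite{BCR}. At a
nearby one, $\om_0$ is non-zero, and it is algebraic by \eqref{heights}. Then
$\om_k=\om_0+\sum_{l\le k}\theta_lt_l^{-\al}\re^{t_l}$ is non-zero, because
exponentials of distinct algebraic numbers are linearly independent over
$\overline\Q$ (Lindemann--Weierstrass).

Let $\al\notin\Z$, and let $t_j$ be transcendental over $\Q(\al)$. Intersect
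$\mathcal Z$ with a small rational box about our point, and project it to the
$t_j$ axis. The image is semi-algebraic over $\Q(\al)$ and contains $t_j$, so
it contains an interval. Hence the box contains an arc of $\mathcal Z$, given
by analytic algebraic functions, along which $t_j$ varies \cite{BCR}. It
remains to show that no height vanishes identically on this arc.

Otherwise, by \eqref{heights}, some sum $\sum a_lE_l$ is an algebraic function,
where the $a_l$ are non-zero algebraic functions and the $t_l$ involved are not
constant. Take a shortest such sum, with one coefficient $a_i=1$. We have
$dE_l=((1-\al/t_l)E_l+1)\,dt_l$, so minimality gives
$$
\frac{da_l}{a_l}+dt_l-\al\frac{dt_l}{t_l}=dt_i-\al\frac{dt_i}{t_i}.
$$
Thus the exact differential $d(t_l-t_i)$ has at most simple poles on a compact
Riemann surface, and so vanishes. Therefore $t_l=x+\tau_l$ with $x=t_i$ and
distinct constants $\tau_l$, and $a_l=C_l(t_l/x)^\al$. The function
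$G=x^\al\sum a_lE_l$ satisfies $G'-G=\sum C_l(x+\tau_l)^\al$. Continue $G$ once
round $x=0$ and subtract. The difference is $x^\al g$, where $g$ is algebraic
and
$$
g'+(\al/x-1)g=\re^{2\pi\ri\al}-1\ne0 .
$$
Averaging over conjugates gives a rational solution. It has no pole except
possibly at $0$, and it has a non-zero limit at $\infty$. Its lowest term
$cx^j$ has $j\le0$ and contributes $c(j+\al)x^{j-1}$, which nothing cancels.
This contradiction completes the proof.\epf

\noindent{\bf Remark 2.} The order is now known for all linear statistics, and
for all gap probabilities of complex Wishart matrices, where $\al$ is an
integer. One case is not settled here: the difference equation when some height
vanishes, $\al\notin\Z$, and all $t_k$ are algebraic over $\Q(\al)$. For each
$\al$ this concerns countably many configurations $(t_1,\dots,t_m)$. For these
we have proved only the upper bound $2m$.

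\end{document}
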